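\documentclass{article}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\medskip\centerline{*}}
\newcommand{\eop}{\hspace*{\fill}$\Box$}

\begin{document}

\title{{\bf Kempe equivalence of colorings in \\ graphs with no odd complete minor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  We prove that if a graph has no odd $K_t$ minor and $k \geq 108(t-1)$, then any two of its $k$-colorings can be transformed
  into each other by Kempe changes. This gives the linear recoloring version of Hadwiger's Conjecture, asked for by
  Bonamy, Heinrich, Legrand-Duchesne, and Narboni, in the stronger form for odd minors. We also prove a rooted version.
\end{abstract}

Hadwiger~\cite{Hadwiger} conjectured that graphs with no $K_t$ minor are $(t-1)$-colorable, and Gerards and Seymour proposed the same
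bound for the much larger class of graphs with no {\em odd} $K_t$ minor (cf.~\cite{Geelen}). The conjecture has recently been
disproved~\cite{OpenAI}, but $O(t)$ colors suffice by a theorem of Norin and Steiner~\cite{NorinSteiner}
(see~\cite{PostleWood} for explicit constants), and a reduction of Steiner~\cite{Steiner} carries this over to odd minors.
Instead of asking for {\em one} coloring, Las Vergnas and Meyniel~\cite{LVM} conjectured in 1981 that {\em all} $t$-colorings of a graph
with no $K_t$ minor are connected by Kempe changes. Bonamy, Heinrich, Legrand-Duchesne, and Narboni~\cite{BHLN} showed that this fails even
with $(\frac32-o(1))t$ colors, and asked whether it holds with $ct$ colors for some constant $c$.
The best published bound we know is $O(t\sqrt{\log t})$, which follows from degeneracy~\cite{Kostochka,LVM,Thomason}.
Graphs with no odd $K_t$ minor have unbounded degeneracy, and for them we are not aware of any earlier bound.
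We prove a linear bound for this larger class, without using the results of~\cite{NorinSteiner,PostleWood}.

Related work of Kriesell and Mohr~\cite{KM1} concerns colorings of line graphs in which any two color classes induce a connected subgraph.
They turn this obstruction to Kempe changes into a {\em rooted} complete minor by contractions that preserve it. In particular, they use
Menger's Theorem to replace one side of a small separation by a clique. Lemma~\ref{L4} similarly uses contractions that preserve two-colored paths, and we use
the replacement step in the proof of Theorem~\ref{T2}. The main new work is to show that whenever Kempe changes fail to save colors,
two-colored paths of this kind are responsible.

\sep

Graphs are finite and simple, and general notation follows~\cite{Diestel}.
A vertex set is {\em connected} if it is nonempty and induces a connected subgraph, and two disjoint vertex sets are {\em adjacent} if an edge joins them.
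A {\em $k$-coloring} of $G$ is a map $V(G) \to \{1,\dots,k\}$, not necessarily onto, under which adjacent vertices differ.
An {\em $(a,b)$-chain} is the vertex set of a component of the subgraph induced by the vertices of colors $a$ and $b$.
{\em Swapping} the two colors on a chain is a {\em Kempe change}. Two $k$-colorings are {\em Kempe equivalent} if a sequence of Kempe changes leads from one to the other,
and the equivalence classes are the {\em Kempe classes}.

A {\em signed set} is a nonempty set $B$ of vertices, each with a sign $+$ or $-$, such that the edges of $G[B]$ whose ends have opposite signs form a
connected spanning subgraph of $G[B]$. The signs of $B$ can be extended to make any connected superset of $B$ a signed set.
An {\em odd $K_t$ minor} consists of $t$ disjoint signed sets, the {\em branching sets}, any two of which are joined by an edge whose ends have equal signs.

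\begin{theorem}
  \label{T1}
  Let $t \geq 2$ and $k \geq 108(t-1)$. If $G$ has no odd $K_t$ minor, then all $k$-colorings of $G$ are Kempe equivalent.
\end{theorem}

\begin{theorem}
  \label{T2}
  Let $t \geq 1$ and $k \geq 216t$, let $\varphi$ be a $k$-coloring of $G$, and let $S \subseteq V(G)$. Then $G$ has an odd $K_t$ minor all of whose
  branching sets meet $S$, or $\varphi$ is Kempe equivalent to a coloring with at most $108t$ colors on $S$.
\end{theorem}

Call two disjoint signed sets {\em doubly adjacent} if they are joined both by an edge whose ends have equal signs and by an edge whose ends have
opposite signs (as in~\cite{Steiner}). This is not affected by reversing all signs in one of the sets. A {\em double $K_t$ minor} consists of $t$ disjoint, pairwise
doubly adjacent signed sets, so it is an odd $K_t$ minor. Both theorems will follow from the next one.

\begin{theorem}
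  \label{T3}
  Let $t \geq 2$ and $k \geq 108(t-1)$. If $G$ has no double $K_t$ minor, then every $k$-coloring of $G$ is Kempe equivalent to one that uses only
  the colors $1,\dots,54(t-1)$.
\end{theorem}

{\bf Proof of Theorem~\ref{T1}.}
By Theorem~\ref{T3} and the symmetry of the colors, two given $k$-colorings are equivalent to colorings $\varphi,\varphi'$ that use disjoint sets of colors.
Starting from $\varphi$, give the vertices their colors under $\varphi'$ one at a time. Each step is a Kempe change on a chain with one vertex.
\eop

\sep

By the examples in~\cite{BHLN}, the constant in Theorem~\ref{T1} cannot be smaller than $3/2$; we have not tried to optimize it.
Kempe changes cannot be replaced by recolorings of single vertices, for any number $k \geq 2$ of colors. To see this, delete a perfect matching from $K_{k,k}$ and give each
formerly matched pair its own color. The graph has no odd $K_3$ minor, and every vertex sees all colors but its own.

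Holroyd~\cite{Holroyd} (see also~\cite{MS}) conjectured that if $S$ receives all $k$ colors in every $k$-coloring of a $k$-chromatic graph, then there is a $K_k$ minor all of whose
branching sets meet $S$. By Theorem~\ref{T2}, there is an odd one of order $\lfloor k/216 \rfloor$ as soon as $S$ receives all colors throughout a {\em single} Kempe class.
This also covers the transversals studied in~\cite{KM1}, in arbitrary graphs and at the cost of a constant factor.

\sep

Our first lemma turns two-colored paths into a rooted minor. Such path systems were studied by K\"undgen, Pelsmajer, and Ramamurthi~\cite{KPR} and by
Kriesell and Mohr~\cite{KM2}. The idea of treating the bipartite case by matroid union is not ours; we recall it from an informal source for which we have no reference,
and we give a full proof that keeps track of signs. The Matroid Union Theorem (cf.~\cite[Chapter~42]{Schrijver}) states that for matroids with rank functions $\rho_a$
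on a common ground set $N$, the largest size of a union of disjoint sets $I_a$, each independent in its matroid, is the minimum of
$|N \setminus X|+\sum_a \rho_a(X)$ over all $X \subseteq N$.

\begin{lemma}
  \label{L4}
  Let $J$ be a bipartite graph, let $V_i$, $i \in V(J)$, be disjoint vertex sets in a graph $H$, and let $r_i \in V_i$. Suppose that for every $ij \in E(J)$ there is an
  $r_i,r_j$-path $P_{ij}$ whose vertices alternate between $V_i$ and $V_j$. Then there are disjoint signed sets $T_i$, with $r_i$ a positive vertex of $T_i$, such that
  for every $ij \in E(J)$ some edge joins a positive vertex of $T_i$ to a positive vertex of $T_j$.
\end{lemma}

{\bf Proof.}
We use induction on $|V(H)|$. Let $A,B$ be the sides of $J$. Put $N:=\bigcup_{b \in B} (V_b \setminus \{r_b\})$.
By symmetry, we may assume $\sum_{a \in A} (|V_a|-1) \leq |N|$. If $N=\emptyset$, then all $P_{ij}$ are single edges, and we take $T_i:=\{r_i\}$. So let $N \neq \emptyset$.

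For $a \in A$, define a multigraph $M_a$ on $V_a$ as follows. If $x \in N$ lies on a path $P_{ab}$ (where $b$ is determined by $x$), then $x$ is an edge of $M_a$ joining
the two neighbors of $x$ on that path. For $X \subseteq N$, let $\rho_a(X)$ be the largest size of a forest of $M_a$ with edges from $X$. This is the rank function of a matroid on $N$.
Since $\sum_a \rho_a(N) \leq |N|$, the minimum in the Matroid Union Theorem is attained by some $X \neq \emptyset$. For optimal disjoint sets $I_a$, equality forces
$|I_a \cap X|=\rho_a(X)$. Thus the sets $X_a:=I_a \cap X$ are disjoint, and the ends of every edge of $M_a$ from $X$ lie in one component of the forest $(V_a,X_a)$.

Delete $X$ from $H$ and, for each $a$, identify the vertices in each component of $(V_a,X_a)$. Every $P_{ab}$ becomes an alternating walk between the two roots, since the two neighbors
of any of its deleted vertices are identified. So induction applies. In the signed sets it provides, replace an identified vertex of sign $\eps$ by its component, where
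the vertices from $V_a$ get the sign $\eps$ and those from $X_a$ get the opposite sign. The resulting sets are as required.
\eop

The second lemma shows that two sets can be joined using few colors. For disjoint vertex sets $Y,Y'$, a {\em $Y,Y'$-route} is a sequence $B_1,\dots,B_m$, $m \geq 0$, of
disjoint connected sets outside $Y \cup Y'$, its {\em blocks}, such that consecutive members of $Y,B_1,\dots,B_m,Y'$ are adjacent.

\begin{lemma}
  \label{L5}
  In a colored graph, let $M$ be a set of colors, let $\Pi \subseteq M$ with $|\Pi|=6$, and let $U$ be a union of components of the subgraph induced by the vertices with colors in $M$.
  Suppose that $U \cap (Y \cup Y')=\emptyset$ and that a $Y,Y'$-route is given such that $B \cap U$ carries at most one color for every block $B$.

  Then, after Kempe changes inside $U$ that involve only colors from $M$, there is a $Y,Y'$-route such that every block $B$ is a given block or a single vertex of $U$,
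  and $B \cap U$ is empty or carries a single color, which is in $\Pi$.
\end{lemma}

{\bf Proof.}
Consider all colorings obtainable by such changes, together with all routes $B_1,\dots,B_m$ in which every block is either a given block with at most one color on its part in $U$, or
a subset of $U$ with at most two colors. Choose a pair with $m$ minimum. Let $j$ be the first index such that $B_j \cap U$ carries a color outside $\Pi$, with $j=m+1$ if there is none.
Subject to the choice of $m$, maximize $j$, and then minimize the number of such colors on $B_j \cap U$.

Suppose that $j \leq m$, and let $f \notin \Pi$ occur on $B_j \cap U$. At most five colors from $\Pi$ occur on $(B_{j-2} \cup B_{j-1} \cup B_j) \cap U$, so there is another one, $g \in \Pi$.
Let $C \subseteq U$ be the union of the $(f,g)$-chains that meet $(B_j \cup \dots \cup B_m) \cap U$.

If $C$ meets an earlier block, then $C$ contains a path from some $B_\ell$ with $\ell \geq j$ to some $B_{\ell'}$ with $\ell'<j$, with no inner vertex in a block.
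Its end in $B_{\ell'}$ has color $g$, so $\ell' \leq j-3$. Replace the blocks between $B_{\ell'}$ and $B_\ell$, of which there are at least two, by the set of inner vertices of the path,
or by nothing if there are no inner vertices. This contradicts the choice of $m$.
So $C$ meets no earlier block. Swapping on $C$ permutes the colors on each $B_\ell \cap U$ with $\ell \geq j$ and replaces $f$ by $g$ on $B_j \cap U$, again contradicting our choice.

Hence $j=m+1$. Split the blocks that are not given blocks into single vertices, and select a route from the resulting sets.
\eop

\sep

We turn to the main proof. We fix the colors of more and more vertices and keep the fixed vertices in connected bags, in the spirit of the decomposition of
Reed and Seymour~\cite{ReedSeymour}. When a bag is extended along a route, one end of the route may refuse the colors of that bag. We therefore keep three families of bags,
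let bags from different families overlap, and pass this end on to another family.

{\bf Proof of Theorem~\ref{T3}.}

Put $s:=2t-2$. Call the colors $1,\dots,27s$ {\em working} and the others {\em spare}; there are at least $27s$ spare colors.
Divide the working colors into three sets $W_1,W_2,W_3$, each consisting of $s$ {\em groups} of nine colors. The colors of a group $\beta$ are named
$\beta^+,\beta^-,\beta_0,\beta_1,\dots,\beta_6$. Assign distinct spare colors $\beta^*$ to the groups $\beta$.
Let $\K$ be a Kempe class and suppose, for a contradiction, that each of its members uses a spare color.

A {\em state} consists of the following objects.
\begin{itemize}
  \item A set $F$ of {\em frozen} vertices and a coloring $\psi$ of $F$ with working colors. We write $\K_\psi$ for the set of members of $\K$ that extend $\psi$.
  \item For each $j \in \{1,2,3\}$, a family of disjoint signed sets, the {\em $j$-bags}, each labeled with a group from $W_j$.
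        Labels may repeat. Bags from different families may overlap, and their signs are unrelated.
  \item A set $D \subseteq V(G) \setminus F$ of {\em pending} vertices and, if $D \neq \emptyset$, a signed set $Z$ and an index $i \in \{1,2,3\}$.
\end{itemize}

Call $\varphi \in \K_\psi$ {\em $j$-admissible} if no vertex of a $j$-bag has a color from $W_j$ outside the group of that bag.
For such a $\varphi$ and a $j$-bag $p$ of group $\beta$, delete all other $j$-bags and all vertices with colors in $W_j \setminus \beta$ from $G$. The {\em region} $R_\varphi(p)$ is
the vertex set of the component that contains $p$. Two $j$-bags are {\em close} if the union of their regions is connected.
Let $q,p$ be $j$-bags of distinct groups $\gamma,\beta$. A {\em link from $q$ to $p$} consists of one path for each sign $\eps$, leading from a vertex of color $\gamma^+$ in $q$ to a vertex of
color $\beta^\eps$ in $p$, whose vertices alternately have a color in $\{\gamma^+,\gamma^*\}$ and the color $\beta^\eps$. These paths may run through other bags.
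We require the following of a state.
\begin{itemize}
  \item[(S1)] Some member of $\K_\psi$ gives all vertices of $D$ the same spare color. (For $D=\emptyset$, this says that $\K_\psi \neq \emptyset$.)
  \item[(S2)] All bags are subsets of $F \cup D$. If $D \neq \emptyset$, then $D \subseteq Z \subseteq F \cup D$, all vertices of $D$ are positive in $Z$, and $Z$ meets no $i$-bag.
  \item[(S3)] Every frozen vertex with a color from a group $\beta$ lies in a bag of group $\beta$. If its color is $\beta^\eps$, then its sign in that bag is $\eps$.
  \item[(S4)] For every $j$ and every $j$-admissible $\varphi$, any two close $j$-bags have distinct groups, and there is a link from one of them to the other.
\end{itemize}

We will repeatedly use the following observation.
\begin{itemize}
  \item[($\ast$)] Condition (S4) persists if $\psi$ is extended and bags are enlarged, provided that they keep their labels and remain connected and disjoint within each family.
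\end{itemize}
Indeed, a coloring that is $j$-admissible afterwards was $j$-admissible before. Under such a coloring, an enlarged bag lies in the region of the original bag, and hence so does its new region.
So bags that are close afterwards were close before, and links remain links. Similarly, adding a new bag preserves (S4) for pairs of old bags.

There is a state with $F=D=\emptyset$ and no bags. Choose a state with $|F|$ maximum. We may assume $D \neq \emptyset$, since otherwise we can take $D=Z=\{v\}$ for a vertex $v$ that
has a spare color under some member of $\K_\psi$. From now on, bags and groups belong to the family $i$ unless stated otherwise.
By (S2) and (S3), these bags consist of frozen vertices, every member of $\K_\psi$ is $i$-admissible, and no vertex of $Z \setminus D$ has a color from $W_i$.
Swapping a chain without frozen vertices keeps a coloring in $\K_\psi$.

The first two claims exclude situations in which $Z$ could be added to an existing bag.

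\medskip

{\bf Claim 1.} {\em There are no $\varphi \in \K_\psi$, bag $p$ of group $\beta$, spare color $f$, and path $Q$ from $D$ to $p$ with the following properties.
All of $D$ has color $\beta^\eps$ for one sign $\eps$. The inner vertices of $Q$ lie outside $F \cup D$ and have colors in $\beta \cup \{f\}$. If the signs of $p$ are continued alternately along $Q$,
then the vertices of $Q$ of color $\beta^+$ are positive, those of color $\beta^-$ are negative, and those of color $f$ all have the same sign.}

Otherwise, add $Q$ and $Z$ to $p$, using the alternating signs on $Q$ and the signs of $Z$ multiplied by $\eps$.
Let $Z'$ be the set of inner vertices of $Q$, and let $D'$ be the set of those of color $f$. Freeze $D \cup (Z' \setminus D')$ with the colors given by $\varphi$.
If $D' \neq \emptyset$, sign $Z'$ alternately so that $D'$ is positive, and take any $i' \neq i$; no $i'$-bag meets $Z'$.
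With $D',Z',i'$ in place of $D,Z,i$, conditions (S1)--(S3) hold, and (S4) holds by ($\ast$). This contradicts the choice of $F$ and proves Claim~1.

\medskip

{\bf Claim 2.} {\em There are no $\varphi \in \K_\psi$ and bag $p$ of group $\beta$ such that all of $D$ has color $\beta_0$ and $Z \subseteq R_\varphi(p)$.}

Suppose otherwise. We modify $\varphi$ by Kempe changes that avoid $F \cup D$. There is a $Z,p$-route of single vertices that lie in no bag and have no color from $W_i \setminus \beta$.
Fix a set $\Pi$ of six spare colors. By Lemma~\ref{L5}, with $M$ the set of spare colors and $U$ the set of all vertices with these colors, we may assume that all spare colors on the route are in $\Pi$.

Let $L$ consist of the colors of $\beta \setminus \{\beta_0\}$ and the working colors outside $W_i$. As $|L|+6=18s+14 \leq 27s$, we can choose distinct spare colors $e' \notin \Pi$ for $e \in L$.
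For each $e \in L$, swap all $(e,e')$-chains that meet the route and contain no frozen vertex.
If an unfrozen vertex $y$ of the route still has a color $e \in L$, then its $(e,e')$-chain contains a frozen vertex. Delete $F$ from this chain, and call the component containing $y$ an {\em anchor of color $e$}.
It avoids $F \cup D$ and is adjacent to a frozen vertex of color $e$.

Distinct anchors are disjoint, so we can select a $Z,p$-route from the anchors and the remaining vertices of the route. Apply Lemma~\ref{L5} to it, again with all spare colors and with $\Pi$.
We obtain a route $B_1,\dots,B_m$ that avoids all $i$-bags and in which every block is
\begin{itemize}
  \item an anchor of color $e \in L$, whose vertices now have the color $e$ or one fixed color from $\Pi$, or
  \item a frozen vertex with a color outside $W_i$, or
  \item an unfrozen vertex with a color in $\Pi \cup \{\beta_0\}$.
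\end{itemize}

Call an anchor {\em final} if its color $e$ is in $\beta$. If the route has a final anchor, discard all blocks after the first one, and let $p$ now denote a bag containing a frozen vertex of color $e$ adjacent to it.
This bag also has group $\beta$. Write $\Pi=\{\pi_1,\dots,\pi_6\}$ in such a way that if this anchor has color $\beta_r$ with $1 \leq r \leq 6$, then its spare color is $\pi_r$.
Call a vertex {\em stuck} if, for some $r$, it lies in a $(\pi_r,\beta_r)$-chain that contains a frozen vertex.

Let $B_h$ be the first block that is a final anchor or contains a stuck vertex. If there is none, put $h:=m+1$ and $Z':=\emptyset$. If $B_h$ is a final anchor, put $Z':=B_h$.
In the remaining case, $B_h$ contains a stuck vertex of some color $\pi_r$. Take a shortest path in its $(\pi_r,\beta_r)$-chain from this vertex to $F$. Let $Z'$ consist of $B_h$ and the unfrozen vertices of the path,
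and let $p$ now denote the bag containing its frozen end, which again has group $\beta$.

If $Z' \neq \emptyset$, then $Z'$ is adjacent to $p$ and disjoint from $F \cup D \cup B_1 \cup \dots \cup B_{h-1}$, and it carries exactly one spare color.
Making the vertices of that color positive and all others negative turns $Z'$ into a signed set. All vertices of $Z'$ with a color among $\beta_1,\dots,\beta_6$ are stuck.

For $r=1,\dots,6$, swap all $(\pi_r,\beta_r)$-chains that meet $B_1 \cup \dots \cup B_{h-1}$. These chains contain no frozen vertex. The blocks $B_1,\dots,B_{h-1}$ carried none of the colors $\beta_1,\dots,\beta_6$,
so afterwards they carry no spare color. No vertex of $Z'$ acquires a spare color. Hence the set $D'$ of vertices of $Z'$ that now have a spare color carries at most one color and is positive in $Z'$.
Freeze $D \cup B_1 \cup \dots \cup B_{h-1} \cup (Z' \setminus D')$ with the present colors, and enlarge the bags in two steps.

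First, consider each anchor among $B_1,\dots,B_h$, say of color $e$. Choose a previously frozen vertex $u$ of color $e$ adjacent to it (in $p$, if the anchor is final).
Add the anchor to the bag that contains $u$ and whose group contains $e$, in whichever family this is. Give its vertices of color $e$ the sign of $u$ and its other vertices the opposite sign. The bag remains a signed set.
Second, add $Z \cup B_1 \cup \dots \cup B_{h-1} \cup Z'$ to $p$ and extend the signs. The result is connected, and no vertex that is added only in this second step has color $\beta^+$ or $\beta^-$.

The bags in each family are still disjoint, since the anchors are disjoint and avoid $F \cup D$, and since the vertices added to $p$ were in no $i$-bag.
Every newly frozen vertex has a color in $\beta$ or has the color of an anchor containing it, so (S3) holds. Apart from $p$, only the bag that received $B_h$ can meet $Z'$. Hence there is a family $i'$ none of whose bags meets $Z'$.
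With $D',Z',i'$ in place of $D,Z,i$, we get (S1) and (S2), and (S4) follows from ($\ast$). This contradicts the choice of $F$ and proves Claim~2.

\medskip

Suppose that $\varphi \in \K_\psi$ gives all of $D$ a spare color $f$, and let $c$ be a color from a group $\beta$. Say that $c$ {\em blocks} if some $(f,c)$-chain meets both $D$ and $F$.
If $c$ does not block, then swapping the $(f,c)$-chains that meet $D$ yields a member of $\K_\psi$ in which all of $D$ has color $c$.
If $c$ blocks, then there is a path $Q_c$ from $D$ to $F$, colored alternately $f$ and $c$, with no inner vertex in $F \cup D$. By (S3), it ends in a bag of group $\beta$, and the region of this bag contains $Z$.

\medskip

{\bf Claim 3.} {\em Let $\varphi \in \K_\psi$ give all of $D$ a spare color $f$, and let $Z \subseteq R_\varphi(p)$ for a bag $p$ of group $\beta$.
Then $\beta^+$ and $\beta^-$ block, and $Q_{\beta^+}$ and $Q_{\beta^-}$ end in $p$.}

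By (S4), $p$ is the only bag of group $\beta$ whose region contains $Z$. So $Q_c$ ends in $p$ whenever $c \in \beta$ blocks.
The color $\beta_0$ blocks, since otherwise the swap, which does not change the region of $p$, would contradict Claim~2.

Suppose that $c \in \{\beta_0,\beta^+,\beta^-\}$ blocks and that $Q_c$ ends in a vertex of sign $-\eps$. Then $c \neq \beta^\eps$ by (S3), and we show that $\beta^\eps$ blocks.
If not, swap the $(f,\beta^\eps)$-chains that meet $D$. Under alternating signs, the vertices of $Q_c$ of color $c$ have sign $-\eps$. The others have sign $\eps$ and color $f$ or $\beta^\eps$.
This contradicts Claim~1. Applying this argument first to $c=\beta_0$, and then to the blocking color $\beta^\eps$ just found, proves Claim~3.

\medskip

{\bf Claim 4.} {\em For some group $\gamma$, there is a member of $\K_\psi$ in which all of $D$ has color $\gamma^+$.}

Take $\varphi$ as in (S1). If the claim fails, then $\gamma^+$ blocks for every group $\gamma$ of $W_i$. So every such $\gamma$ has a bag $p_\gamma$ whose region contains $Z$.
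These $s$ bags are pairwise close, and by (S4) there is a link between any two of them.

Let $V_{\gamma,+}$ be the set of vertices with a color in $\{\gamma^+,\gamma^*\}$, and let $V_{\gamma,-}$ be the set of those of color $\gamma^-$. Among the chosen bags, $V_{\gamma,\eps}$ meets only $p_\gamma$,
and only in the vertices of color $\gamma^\eps$. These have sign $\eps$. Identify them to a root $r_{\gamma,\eps}$, omitting the index $(\gamma,\eps)$ if there are none, and let $H$ be the graph induced by the resulting classes.

Split the groups into two sets $A,B$ of size $t-1$. Each of the two paths of the link between a bag from $A$ and a bag from $B$ yields an alternating path between two roots in $H$.
The corresponding pairs of indices form a bipartite graph $J$, and Lemma~\ref{L4} provides signed sets $T_{\gamma,\eps}$.
Add the vertices of $T_{\gamma,\eps} \setminus \{r_{\gamma,\eps}\}$ to $p_\gamma$, with their signs multiplied by $\eps$. This gives $s$ disjoint signed sets in $G$.
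If the link between an $A$-bag and a $B$-bag leads from $p_\gamma$ to $p_\beta$, then for each $\eps$, an edge joins a positive vertex of the enlarged $p_\gamma$ to a vertex of sign $\eps$ of the enlarged $p_\beta$.
So every set from $A$ is doubly adjacent to every set from $B$. Forming the unions of $t-2$ disjoint pairs, each with one set from $A$ and one from $B$, and keeping the two remaining sets, we obtain a double $K_t$ minor.
This contradiction proves Claim~4.

\medskip

Take $\gamma$ from Claim~4. Freeze $D$ with color $\gamma^+$, add $Z$ as a new $i$-bag of group $\gamma$, and leave no vertex pending. We show that this is a state, which is the final contradiction.
Conditions (S1)--(S3) are clear, and by ($\ast$) it suffices to check (S4) for $Z$ and an old bag. In what follows, $F$, $\psi$, and $R_\varphi(p)$ keep their old meanings.
Let $\varphi \in \K_\psi$ give all of $D$ the color $\gamma^+$, and let $R$ be the region of the new bag $Z$ under $\varphi$.

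No $(\gamma^+,\gamma^*)$-chain meets both $D$ and $F$, since a shortest $D,F$-path in it would contradict Claim~1. So the $(\gamma^+,\gamma^*)$-chains that meet $D$ lie in $R$, and swapping them gives
$\varphi_1 \in \K_\psi$ in which all of $D$ has color $\gamma^*$. Under $\varphi_1$, the color $\gamma^+$ does not block.
If an old bag $p$ of group $\gamma$ were close to $Z$ under $\varphi$, then $Z \subseteq R_\varphi(p)=R_{\varphi_1}(p)$, contrary to Claim~3.
Hence there is no such bag. In particular, no old bag of group $\gamma$ is adjacent to $R$.

Now let $p$ be an old bag of group $\beta \neq \gamma$ that is close to $Z$ under $\varphi$. Following a path in the union of the two regions from $p$ until just before it enters $R$, we find a connected set
$Y'$ with $p \subseteq Y' \subseteq R_\varphi(p) \setminus R$ that is adjacent to $R$. Thus there is a $Z,Y'$-route consisting of single vertices of $R$.

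Let $M$ consist of the colors of $\gamma$ and all spare colors except $\gamma^*$, and let $U$ be the set of vertices of $R$ whose color under $\varphi_1$ is in $M$.
By (S3), the frozen vertices with colors in $M$ lie in old bags of group $\gamma$, and these neither meet $R$ nor are adjacent to it.
So $U$ avoids $F \cup D$ and is a union of components of the subgraph induced by the vertices with colors in $M$.
Apply Lemma~\ref{L5} to $\varphi_1$, with $\Pi \subseteq M$ consisting of spare colors. We obtain $\varphi_2 \in \K_\psi$ and a $Z,Y'$-route inside $R$ that carries no color from $W_i$.
The colors on $Y'$ have not changed, so $Z \subseteq R_{\varphi_2}(p)$.

By Claim~3, for each $\eps$ there is a path from $D$ to a vertex of color $\beta^\eps$ in $p$ that is colored alternately $\gamma^*$ and $\beta^\eps$ under $\varphi_2$.
These colors are not in $M$, so the path has the same colors under $\varphi_1$. Under $\varphi$, it starts at a vertex of color $\gamma^+$, and its vertices alternately have a color in
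$\{\gamma^+,\gamma^*\}$ and the color $\beta^\eps$. The two paths form a link from $Z$ to $p$. This verifies (S4) and completes the proof.
\eop

\sep

For the rooted version we need a variant of a lemma of Robertson and Seymour~\cite[(5.3)]{GM13}. It keeps whole branching sets intact, and therefore preserves signs.
We include their argument in the form we need.

\begin{lemma}
  \label{L6}
  Let $Z$ be a set of $z$ vertices of a graph $H$, and let $T_1,\dots,T_m$, $m \geq 2z$, be disjoint nonempty vertex sets. Call $T_j$ {\em free} if it avoids $Z$. Suppose that
  (i) every free set is connected and adjacent to all other sets, and every component of a set that is not free meets $Z$, and
  (ii) every separation $(X,Y)$ with $Z \subseteq X$ and $T_j \subseteq Y \setminus X$ for some $j$ has order at least $z$.
  Then there are $z$ free sets and $z$ disjoint paths starting in $Z$ that end in distinct ones of these sets and otherwise avoid them.
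\end{lemma}

{\bf Proof.}
We use induction on $|V(H)|$. Suppose first that some separation $(X,Y)$ as in (ii) has order $z$ and $Y \neq V(H)$. By (ii) and Menger's Theorem, $H[X]$ contains $z$ disjoint paths from $Z$ to $Z':=X \cap Y$.
The sets $T_\ell \cap Y$ are nonempty by (i). If a component of $T_\ell \cap Y$ avoids $Z'$, then it is a component of $T_\ell$ that avoids $Z$, so $T_\ell$ is free and lies in $Y \setminus X$.
Hence $H[Y]$, $Z'$, and the sets $T_\ell \cap Y$ satisfy (i). They satisfy (ii) because a separation $(X_1,Y_1)$ of $H[Y]$ with $Z' \subseteq X_1$ gives the separation $(X \cup X_1,Y_1)$ of $H$, of the same order.
Apply induction and concatenate the paths.

So assume that there is no such separation. If a free set contains an edge, contract it. A violation of (ii) in the new graph would give a separation $(X,Y)$ of $H$ as in (ii) of order $z$,
with both ends of the edge in $X \cap Y$. Then $Y=V(H)$, and so $X=Z$, which is impossible. Thus induction applies, and the paths lift to $H$.
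Finally, if all free sets are single vertices, then there are at least $m-z \geq z$ of them, and (ii) and Menger's Theorem give the paths.
\eop

{\bf Proof of Theorem~\ref{T2}.}

We use induction on $|V(G)|$. By Theorem~\ref{T3}, we may assume that $G$ has a double $K_{2t}$ minor $T_1,\dots,T_{2t}$.
Add a set of $t$ new vertices, each adjacent to all of $S$. If condition (ii) of Lemma~\ref{L6} holds for this set, then we get $t$ disjoint paths in $G$ from $S$ to $t$ of the $T_j$.
Adding them to these sets and extending the signs gives the required odd minor.

Otherwise, $G$ has a separation $(X,Y)$ of order less than $t$ with $S \subseteq X$ and $T_j \subseteq Y \setminus X$ for some $j$. Choose one of minimum order, and put $Z:=X \cap Y$.
As in the previous proof, Lemma~\ref{L6} applies to $G[Y]$, $Z$, and the sets $T_\ell \cap Y$, and the free sets are whole sets $T_\ell$.
So $G[Y]$ contains disjoint, pairwise doubly adjacent signed sets $U_v$, $v \in Z$, with $U_v \cap Z=\{v\}$.

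Obtain $G'$ from $G[X]$ by identifying the vertices of $Z$ that have the same color and making the image $Z'$ of $Z$ a clique. Let $S'$ be the image of $S$ and $\varphi'$ the induced coloring.
Since $G'$ has fewer vertices than $G$, induction applies.

Suppose that $G'$ has an odd $K_t$ minor all of whose branching sets meet $S'$. In these sets, replace each $w \in Z'$ by the union of the sets $U_v$ over the preimages $v$ of $w$, reversing signs in $U_v$
if necessary so that $v$ has the sign of $w$. By double adjacency, each such union is a signed set, and every edge inside $Z'$ can be replaced by an edge of $G$ whose ends have equal or opposite signs, as needed.
This yields the required odd minor in $G$.

Otherwise, Kempe changes lead from $\varphi'$ to a coloring with at most $108t$ colors on $S'$. We imitate them in $G$, keeping the preimage of every vertex of $G'$ in the color of that vertex.
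An $(a,b)$-chain of $G'$ that avoids $Z'$ is also a chain of $G$, and we swap it. An $(a,b)$-chain that meets the clique $Z'$ contains all vertices of $Z'$ with color $a$ or $b$.
Its preimage, together with all vertices of $Y$ with color $a$ or $b$, is then a union of $(a,b)$-chains of $G$, and we swap all of these.
The resulting coloring is Kempe equivalent to $\varphi$ and has at most $108t$ colors on $S$.
\eop

\sep

\end{document}
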